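\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAp}{\mathsf{ACA}_0'}
\newcommand{\ACApl}{\mathsf{ACA}_0^+}
\newcommand{\FRA}{\mathsf{FRA}_{\mathrm{fin}}}
\newcommand{\FRAb}{\mathsf{FRA}_{\mathrm{fin}}^{\mathrm b}}
\newcommand{\FRAp}{\mathsf{FRA}_{\mathrm{fin}}^{\mathrm p}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\WOj}{\mathsf{WO}^{(\omega)}}
\newcommand{\WOb}{\mathsf{WO}^{(\omega)}_{\mathrm b}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\nemb}{\not\hookrightarrow}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pl}{pl}
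\DeclareMathOperator{\rk}{rk}

\title{The strength of Fra\"iss\'e's conjecture for finite ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcone and Montalb\'an showed in 2009 that Fra\"iss\'e's conjecture for linear orders of finite Hausdorff rank lies between $\ACAp+\WO(\zeta_0)$ and $\ACApl+\WO(\zeta_0)$, where $\zeta_0=\varphi_2(0)$ is the maximal order type of this class. We determine its exact strength. It is equivalent to $\ACAp$ together with the assertion that no descending sequence in $\zeta_0$ is computable from the $\omega$-jump of a set, where the $\omega$-jump is treated as a definable class. Its proof-theoretic ordinal is $\varepsilon_{\zeta_0^\omega}$. It holds in the arithmetical sets, but it does not follow from $\mathsf{ACA}$ and all true $\Pi^1_1$ sentences. Thus both of the known bounds are strict.
\end{abstract}

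\maketitle

\section{Introduction}

By a theorem of Laver~\cite{Lav71}, still known as Fra\"iss\'e's conjecture, every infinite sequence of countable linear orders has a term that embeds into a later one. The axioms needed to prove this have been studied for more than thirty years. Shore~\cite{Sho93} showed that the theorem implies $\mathsf{ATR}_0$ (see also~\cite{FM23}). Montalb\'an~\cite{Mon17} proved it in $\Pi^1_1\text{-}\mathsf{CA}_0$, and Freund~\cite{Fre24} lowered this upper bound. Very recently Chopra~\cite{Cho26} showed that $\mathsf{ATR}_0$ does not suffice.

The first natural fragment of the conjecture concerns the orders of finite Hausdorff rank, that is, those that embed into a lexicographic power $\Z^k$. Write $L\emb L'$ if $L$ embeds into $L'$. Call a sequence in a quasi-order \emph{bad} if no term is less than or equal to a later one. The fragment is
\[
\FRA\colon\quad\text{no infinite sequence of linear orders of finite rank is bad under $\emb$.}
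\]
Marcone and Montalb\'an~\cite{MM09} proved that the maximal order type of this class is $\zeta_0=\varphi_2(0)$, the least fixed point of $\alpha\mapsto\varepsilon_\alpha$, and that over $\RCA$
\begin{equation}\label{eq:MM}
\ACApl+\WO(\zeta_0)\;\Longrightarrow\;\FRA\;\Longrightarrow\;\ACAp+\WO(\zeta_0).
\end{equation}
Here $\ACAp$ asserts that all finite jumps $X^{(k)}$ exist, and $\ACApl$ that the $\omega$-jump $X^{(\omega)}$ exists. To our knowledge these bounds have not been improved since.

One might expect the lower bound to be exact. The finite jumps of an order of finite rank suffice to describe it by finite signed trees, and the well-quasi-ordering of these trees is equivalent to $\WO(\zeta_0)$ over $\RCA$ \cite[Proposition~5.1]{MM09}. However, the number of jumps grows with the rank. For a sequence of orders, the sequence of descriptions therefore need not exist in a model of $\ACAp$.

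In this paper we show that this obstacle accounts precisely for the strength of $\FRA$. In $\ACAp$ the $\omega$-jump is a definable class, and one can run oracle computations relative to it. Let $\WOj(\zeta_0)$ say that no descending sequence in $\zeta_0$ is computable from such a class. We prove that $\FRA$ is equivalent to $\ACAp+\WOj(\zeta_0)$, and we give an ordinal analysis of this theory.

\subsection{Structure of the paper}
It matters whether the ranks are supplied along with the orders, so we also consider two weaker readings of the conjecture. The \emph{bounded} version $\FRAb$ is restricted to sequences $(L_n)$ for which there is a function $h$ with $L_n\emb\Z^{h(n)}$ for all $n$. The \emph{presented} version $\FRAp$ asks that $L_n\subseteq\Z^{h(n)}$. Correspondingly, $\WOb(\zeta_0)$ is restricted to sequences whose $n$-th term is computed from $X^{(h(n))}$ for some function $h$.

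\begin{restatable}{theorem}{equivalence}\label{thm:equiv}
The following are provable in $\RCA$.
\begin{enumerate}
\item $\FRA$ is equivalent to $\ACAp+\WOj(\zeta_0)$.
\item Both $\FRAb$ and $\FRAp$ are equivalent to $\ACAp+\WOb(\zeta_0)$.
\end{enumerate}
\end{restatable}

The proof occupies Sections~\ref{sec:trees} and~\ref{sec:coding} and has three steps.
\begin{enumerate}
\item From a bad sequence $X$ of orders of finite rank, $X^{(\omega)}$ computes a descending sequence in $\zeta_0$. This is an effective form of the analysis in~\cite{MM09}.
\item A number computed from $X^{(u)}$ can be stored, up to an error of one, as the leading coefficient of an $X$-computable well-order of rank about $u$. The level $u$ need not be known in advance.
\item Interleaving such well-orders with orders that represent ordinal terms turns an $X^{(\omega)}$-computable descending sequence into an $X$-computable bad sequence.
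\end{enumerate}
Coding jumps by powers of $\omega$ goes back to Ash and Knight~\cite{AK90}. Pakhomov, Rathjen and Rossegger~\cite{PRR24} verified such a coding in $\ACA$, for each fixed finite level, and used it to obtain proof-theoretic strength from short well-orders. Step (2) needs a version in which the level is a variable, and we prove this directly.

In Sections~\ref{sec:lower} and~\ref{sec:upper} we compute the proof-theoretic ordinals, that is, the suprema of the order types of the primitive recursive orders that are provably well-ordered.

\begin{restatable}{theorem}{ordinals}\label{thm:ord}
The proof-theoretic ordinal of $\RCA+\FRA$ is $\varepsilon_{\zeta_0^\omega}$. That of $\RCA+\FRAb$ is $\varepsilon_{\zeta_0\cdot\omega}$.
\end{restatable}

The same method shows that neither a larger ordinal nor more induction can make the lower bound in \eqref{eq:MM} exact. As usual, $\mathsf{ACA}$ is $\ACA$ with the full induction scheme. It contains $\ACAp$.

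\begin{restatable}{theorem}{separation}\label{thm:sep}
None of $\FRA$, $\FRAb$, $\FRAp$ is provable in $\mathsf{ACA}$ extended by all true $\Pi^1_1$ sentences. All three hold in every $\omega$-model of $\ACA$.
\end{restatable}

Consequently none of the following implications reverses:
\[
\ACApl+\WO(\zeta_0)\;\Longrightarrow\;\FRA\;\Longrightarrow\;\FRAb\;\Longrightarrow\;\ACAp+\WO(\zeta_0).
\]

\section{Fra\"iss\'e's Conjecture via Signed Trees}\label{sec:trees}

\subsection{Ordinal terms and $\omega$-jumps}
We follow~\cite{Sim09} for subsystems of second-order arithmetic. We identify $\zeta_0$ with its usual primitive recursive notation system. The terms are $0$, the \emph{$\varepsilon$-terms} $\varepsilon_\alpha$, and the \emph{sums} $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$ with $k\ge1$ and $\alpha_1\ge\dots\ge\alpha_k$, where $\alpha_1$ is not an $\varepsilon$-term if $k=1$. The elementary properties of this system are available in $\RCA$. In particular, every term exceeds its proper subterms, the terms below $\varepsilon_\alpha$ are closed under natural sums and $\beta\mapsto\omega^\beta$, and the nesting depth of $\varepsilon$ in $\alpha$ is weakly increasing in $\alpha$.

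The theory $\ACAp$ extends $\RCA$ by the axiom that the sequence $X^{(0)},\dots,X^{(k)}$ exists for all $X$ and $k$. It proves that a given arithmetical operator can be iterated $k$ times, for any $k$. The result is uniformly computable from a number of jumps linear in $k$. We write $X^{(\omega)}$ for the class $\{\langle k,a\rangle : a\in X^{(k)}\}$. Any finite number of its columns forms a set, and a halting computation with this oracle consults only finitely many columns.

\begin{definition}[$\ACAp$]
An \emph{$\omega$-jump sequence} is a total class function $\Phi_e^{X^{(\omega)}}$, where $X$ is a set. It is \emph{bounded} if there is a function $h$, existing as a set, such that the computation on input $n$ consults only columns $\le h(n)$. For a primitive recursive linear order $B$, the statement $\WOj(B)$ says that no $\omega$-jump sequence is strictly descending in $B$. The statement $\WOb(B)$ says the same of bounded $\omega$-jump sequences.
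\end{definition}

Both statements imply $\WO(B)$, and over $\ACApl$ they are equivalent to it. We must take care with induction, since we do not assume $\Sigma_1$-induction relative to $X^{(\omega)}$.

\begin{lemma}\label{lem:ind}
Let $(N,\mathcal S)\models\ACAp+\WOj(\zeta_0)$ and $X\in\mathcal S$. Then $(N,X^{(\omega)})$ satisfies $\Sigma_1$-induction, and its $\Delta_1$-definable sets form a model of $\RCA+\WO(\zeta_0)$.
\end{lemma}
\begin{proof}
An instance of bounded induction up to a given number involves finitely many columns, so it holds. Suppose that $\varphi(x)$ is $\exists y\,\theta(x,y)$ with $\theta$ bounded, that $\varphi$ holds at $0$ and is closed under successor, and that $\varphi(a)$ fails. Let $m(t)$ be the least $x\le a$ with no witness $y\le t$. Then $\varphi(m(t))$ holds, so there is a least $t'>t$ with $m(t')>m(t)$. Now
\[
t\mapsto\omega\cdot(a-m(t))+(t'-t)
\]
is a descending $\omega$-jump sequence in $\omega^2$, a contradiction.

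The $\Delta_1$-definable sets of a structure with $\Sigma_1$-induction satisfy $\RCA$ \cite[Section~IX.1]{Sim09}. The functions among them are $\omega$-jump sequences, so $\WO(\zeta_0)$ holds as well.
\end{proof}

On a linear order $L$ let $\sim_0$ be equality, and let $x\sim_{j+1}y$ if the interval between $x$ and $y$ meets only finitely many $\sim_j$-classes. These are the usual condensations. Their classes are convex, and on a convex suborder they are obtained by restriction.

\begin{lemma}[$\ACAp$]\label{lem:rank}
We have $L\emb\Z^k$ if and only if $\sim_k$ has at most one class. This condition can be decided, and an embedding computed when it holds, uniformly from a number of jumps of $L$ linear in $k$.
\end{lemma}
\begin{proof}
Given an embedding, induction on $j\le k$ shows that points whose images agree in the first $k-j$ coordinates are $\sim_j$-equivalent. Conversely, the $\sim_j$-classes inside a $\sim_{j+1}$-class are ordered like an interval of $\Z$. Number them consecutively, giving $0$ to the class of the numerically least point. If $\sim_k$ has at most one class, we embed $L$ by sending $x$ to the numbers of its $\sim_{k-1},\dots,\sim_0$-classes. The relations $\sim_j$ arise by iterating an arithmetical operator, which gives the bound on jumps.
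\end{proof}

\subsection{Signed trees}
Signed trees were introduced by Montalb\'an~\cite{Mon06}. The lemmas of this subsection and the next are variants of results in~\cite{Mon06,MM09}. We include proofs because we need their effective content.

The set $S$ of \emph{trees} contains $1$, and it contains $+F$ and $-F$ for each nonempty finite $F\subseteq S$. The members of $F$ are the \emph{children} of $\pm F$. We put $s\le t$ if
\begin{enumerate}
\item $s=1$, or
\item $s\le t'$ for a child $t'$ of $t$, or
\item $s$ and $t$ have the same sign, and each child of $s$ is $\le$ some child of $t$.
\end{enumerate}
Let $\hgt(t)$ be the height of $t$, with $\hgt(1)=0$. Let $\pl(t)$ be the largest number of plus signs on a branch. Straightforward inductions show that $\le$ is a quasi-order and that $\hgt$ and $\pl$ are weakly increasing. By transitivity, if $s\le t$ and the two have the same sign, then clause (3) applies. There are finitely many trees of each height.

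Let $M(1)$ be a single point, and let
\[
M(+F)=\Big(\sum_{s\in F}M(s)\Big)\cdot\omega,\qquad M(-F)=\Big(\sum_{s\in F}M(s)\Big)\cdot\omega^*,
\]
with $F$ listed in order of codes. We regard $M(\pm F)$ as an infinite sum whose \emph{summands} are copies of the $M(s)$. We realize $M(t)$ as a primitive recursive subset of $\Z^{\hgt(t)}$. A chain of $d$ plus signs gives $\omega^d$, which we identify with $\N^d$. For a word $w=t_1\dots t_k$ put $M(w)=M(t_1)+\dots+M(t_k)$. Words are ordered as in Higman's lemma: $w\le w'$ if $w$ is letterwise below a subsequence of $w'$.

A \emph{tail} of $M(t)$ is a nonempty initial segment if $t$ has sign $-$, and a nonempty final segment otherwise. We will often use the following observations in $\ACA$.
\begin{itemize}
\item[(T1)] Every tail of $M(t)$ contains a copy of $M(t)$.
\item[(T2)] An embedding of a tail of $M(t)$ into a finite sum maps some tail into a single summand.
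\item[(T3)] Let $e\ge1$. Suppose $\omega^e\cdot r$ embeds into a finite sum in which each summand either omits $\omega^e$ or is a suborder of $\omega^e$. Then at least $r$ summands contain $\omega^e$.
\end{itemize}
For (T2), take the last or the first summand that meets the image. For (T3), apply (T1) and (T2) to each of the $r$ copies, and note that $\omega^e+1\nemb\omega^e$ because $\omega^e$ is well-ordered.

\begin{lemma}[$\ACA$]\label{lem:M}
We have $M(s)\emb M(t)$ if and only if $s\le t$. If $w\le w'$, then $M(w)\emb M(w')$.
\end{lemma}
\begin{proof}
If $s\le t$, then there is a computable embedding, by induction on $\hgt(t)$. In clause (3) we send the $i$-th summand of $M(s)$ into a suitable summand of the $i$-th period of $M(t)$. The claim about words follows.

Now fix an embedding $f\colon M(s)\to M(t)$. The \emph{pieces} of an order $M(\cdot)$ are the order itself, its summands, their summands, and so on. We show by arithmetical induction on $\hgt(t')$ that if $f$ maps a tail of a piece $P=M(s')$ into a piece $Q=M(t')$, then $s'\le t'$.

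This is trivial for $s'=1$. By symmetry assume that $s'$ has sign $+$. Its tails are infinite, so $t'\ne1$. If some tail of $P$ is mapped into one summand of $Q$, we apply the induction hypothesis and clause (2). Otherwise $t'$ has sign $+$, since in an $\omega^*$-sum only finitely many summands lie above a given point, and (T2) would apply. For each child $s''$ of $s'$ the given tail contains a summand $M(s'')$. Its image is bounded above in $Q$, so by (T2) a tail of it is mapped into one summand of $Q$. By the induction hypothesis, clause (3) applies.
\end{proof}

\begin{lemma}[$\ACAp$]\label{lem:word}
Every $L\subseteq\Z^k$ is bi-embeddable with $M(w)$ for a word $w$. This word is uniformly computable from a number of jumps of $L$ linear in $k$.
\end{lemma}
\begin{proof}
For $\sigma\in\Z^{\le k}$ let $L_\sigma$ be the set of points of $L$ extending $\sigma$. By recursion on $k-|\sigma|$ we define words $w_\sigma$ together with embeddings in both directions between $L_\sigma$ and $M(w_\sigma)$. For $|\sigma|=k$ the word is $1$ if $\sigma\in L$ and is empty otherwise.

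Let $|\sigma|<k$. The letters of the words $w_{\sigma z}$, $z\in\Z$, will have height less than $k-|\sigma|$, so they come from a finite set. Let $F^+$ consist of the letters that occur for infinitely many $z>0$, and define $F^-$ likewise for $z<0$. Take the least $b$ such that only letters from $F^+$ occur for $z>b$ and only letters from $F^-$ occur for $z<-b$. Put
\[
w_\sigma=(-F^-)\,w_{\sigma(-b)}\cdots w_{\sigma b}\,(+F^+),
\]
omitting the first or last letter if the corresponding set is empty.

If $F^+$ is empty, so is $\sum_{z>b}L_{\sigma z}$. Otherwise the embeddings already defined make this order bi-embeddable with an $\omega$-sum of the orders $M(s)$, $s\in F^+$, in which each occurs infinitely often. The order $M(+F^+)$ is another such sum, and any two embed into each other by matching summands greedily. The negative side is symmetric. The data at each level are uniformly arithmetical in the data at the previous one, so the recursion can be carried out in $\ACAp$ with the stated bound.
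\end{proof}

\subsection{Trees and ordinal terms}

\begin{lemma}[$\RCA$]\label{lem:kappa}
There is a primitive recursive $\kappa\colon\zeta_0\to S$ such that
\begin{enumerate}
\item $\kappa(\alpha)\le\kappa(\beta)$ implies $\alpha\le\beta$;
\item both signs occur in each $\kappa(\alpha)$;
\item $\alpha\le\beta$ implies $\pl(\kappa(\alpha))\le\pl(\kappa(\beta))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu_0=1$ and $\nu_{h+1}=-\{\nu_h\}$. Put $\kappa(0)=+\{\nu_1\}$, $\kappa(\varepsilon_\alpha)=+\{\kappa(\alpha)\}$, and
\[
\kappa(\omega^{\alpha_1}+\dots+\omega^{\alpha_k})=-\{q_1,\dots,q_k\},
\]
where
\[
q_j=-\{\kappa(\alpha_j),\nu_{h_j}\},\qquad h_j=\sum_{l\le j}\big(\hgt(\kappa(\alpha_l))+1\big).
\]
Item (2) is clear. Item (3) holds because $\pl(\kappa(\alpha))$ is one more than the nesting depth of $\varepsilon$ in $\alpha$.

We prove (1) by induction on the length of $\beta$. Assume $\kappa(\alpha)\le\kappa(\beta)$ and $\alpha\ne0$. Then $\beta\ne0$, by comparing heights. Suppose $\beta=\varepsilon_{\beta'}$. If $\alpha=\varepsilon_{\alpha'}$, then $\kappa(\alpha')\le\kappa(\beta')$, and if $\alpha$ is a sum, then $\kappa(\alpha)\le\kappa(\beta')$. In both cases the induction hypothesis gives $\alpha\le\beta$.

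Now let $\beta$ be a sum with exponents $\beta_l$ and associated data $q'_l,h'_l$. If $\alpha$ is an $\varepsilon$-term, then $\kappa(\alpha)$ has sign $+$. Hence $\kappa(\alpha)\le\kappa(\beta_l)$ for some $l$, and $\alpha\le\beta_l<\beta$.

Finally let $\alpha$ be a sum, and suppose $\beta<\alpha$. Choose $j$ such that $\beta_l=\alpha_l$ for $l<j$ and every $\beta_l$ with $l\ge j$ is less than $\alpha_j$. We have $q_j\le q'_l$ for some $l$, so each of $\kappa(\alpha_j)$ and $\nu_{h_j}$ lies below $\kappa(\beta_l)$ or $\nu_{h'_l}$. If $l<j$, then $\nu_{h_j}$ is too tall for either. If $l\ge j$, then $\kappa(\alpha_j)\not\le\kappa(\beta_l)$ by the induction hypothesis, and $\kappa(\alpha_j)\not\le\nu_{h'_l}$ by (2). This is a contradiction.
\end{proof}

For the opposite direction we use reification by types, in the manner of Simpson~\cite{Sim88} and Hasegawa~\cite{Has94}. Let $S_t=\{s\in S: t\not\le s\}$.

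\begin{lemma}[$\RCA$]\label{lem:reif}
There is a primitive recursive function assigning to each $t\in S$ and each finite bad sequence $\vec w$ of words over $S_t$ a term $\rho_t(\vec w)\in\zeta_0$, such that $\rho_t$ strictly decreases when a bad sequence is extended to a longer one.
\end{lemma}
\begin{proof}
\emph{Types} are expressions denoting quasi-orders. They are generated by the following operations, starting from the empty sum.
\begin{itemize}
\item $A_1\sqcup\dots\sqcup A_k$ is the disjoint sum, with distinct summands incomparable.
\item $PA$ consists of the finite subsets of $A$, with $F\le G$ if each member of $F$ is below a member of $G$.
\item $A^*$ consists of the words over $A$.
\item $TA$ consists of \emph{atoms} $a\in A$ and \emph{nodes} $\circ F$, where $F\subseteq TA$ is a finite set of children. Here $u\le v$ if both are atoms and $u\le v$ in $A$, or $u$ is below a child of $v$, or both are nodes and each child of $u$ is below a child of $v$.
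\end{itemize}
Let $o(A_1\sqcup\dots\sqcup A_k)$ be the natural sum of the $o(A_i)$. Let $o(PA)=\omega^{o(A)}$ and $o(A^*)=o(TA)=\varepsilon_{o(A)}$.

For $a\in A$ we define a type $A[a]$ and a map from $\{b\in A:a\not\le b\}$ to $A[a]$.
\begin{itemize}
\item In a sum, replace the summand $A_i$ containing $a$ by $A_i[a]$.
\item $(PA)[F]=\bigsqcup_{a\in F}P(A[a])$. If $F\not\le G$, take the first $a\in F$ that is below no member of $G$, and map $G$ elementwise into that summand.
\item For the empty word take the empty sum. Otherwise let
\[
A^*[aw]=A[a]^*\sqcup P\big(A[a]^*\sqcup A\sqcup A^*[w]\big).
\]
A word with no letter $\ge a$ is mapped letterwise into the first summand. Any other word not above $aw$ has the form $v_0bv_1$, where $b$ is its first letter $\ge a$ and $w\not\le v_1$. Map it to the set consisting of $b$ and the images of $v_0$ and $v_1$.
\item For an atom $a$ let $(TA)[a]=T(A[a])$, mapping atom by atom. Let
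\[
(TA)[\circ F]=A\sqcup\bigsqcup_{u\in F}P((TA)[u]).
\]
Atoms go to the first summand. For a node $\circ G$, treat $G$ as in the clause for $P$.
\end{itemize}
These are recursions on the total size of the arguments, so they are primitive recursive. By the corresponding inductions the maps reflect the order, and $o(A[a])<o(A)$. For $A^*$ and $TA$ the inequality uses $o(A)<\varepsilon_{o(A)}$ and the closure properties of $\varepsilon_{o(A)}$.

Next we define a type $S[t]$ and an order-reflecting map $S_t\to S[t]$. Let $S[1]$ be empty. If $t$ has the set of children $F$, let
\[
S[t]=T\Big(\mathbf 1\sqcup\bigsqcup_{s\in F}P(S[s])\Big),
\]
where $\mathbf 1$ is the one-point type obtained by applying $P$ to the empty sum. Send $1$ to the atom in $\mathbf 1$. If $u\in S_t$ has the sign of $t$, then its children all lie in $S_s$ for some first $s\in F$, and we send $u$ to the atom in $P(S[s])$ formed by their images. If $u$ has the opposite sign, its children lie in $S_t$, and we send $u$ to the node formed by their images. Each clause of the order on the images implies a clause of the order on $S$, so the map reflects the order.

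A bad sequence of words over $S_t$ thus gives a bad sequence in $A_0=S[t]^*$. Remove its first term $a$ and map the others to a bad sequence in $A_1=A_0[a]$. Continue until no term remains, and let $\rho_t(\vec w)$ be the value of $o$ at the last type.
\end{proof}

\begin{lemma}[$\ACAp$]\label{lem:forward}
$\WOj(\zeta_0)$ implies $\FRA$, and $\WOb(\zeta_0)$ implies $\FRAb$.
\end{lemma}
\begin{proof}
Let $X=(L_n)$ be a bad sequence of orders of finite rank. With oracle $X^{(\omega)}$, search for the least $k$ with $L_n\emb\Z^k$ and compute a word $w_n$ such that $M(w_n)$ is bi-embeddable with $L_n$. This is possible by Lemmas~\ref{lem:rank} and~\ref{lem:word}. So $(w_n)$ is an $\omega$-jump sequence, and it is bounded if a function bounds the ranks. It is bad by Lemma~\ref{lem:M}.

Let $t=+F$, where $F$ consists of $1$ and the letters of $w_0$. Then $L_0\emb M(t)$, so for $n>0$ all letters of $w_n$ lie in $S_t$. The finite sequence $\langle w_1,\dots,w_n\rangle$ exists for each $n$. In the first case this follows from Lemma~\ref{lem:ind}, and in the second it is computed from a single finite jump. Hence $n\mapsto\rho_t(w_1,\dots,w_n)$ is a descending $\omega$-jump sequence, bounded in the second case.
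\end{proof}

\section{Coding finite jumps by well-orders}\label{sec:coding}

In this section we prove the reversals in Theorem~\ref{thm:equiv}. Fix a set $X$.

\subsection{Well-orders with a prescribed leading term}
Let $J_y(Z)$ be the set of $e<y$ such that $\Phi_e^Z(e)$ halts within $y$ steps. For $\vec y=(y_1,\dots,y_j)$ put
\[
J_{\vec y}(Z)=J_{y_1}(\cdots J_{y_j}(Z)\cdots).
\]
These are the approximations given by iterating the limit lemma. For numbers $a_1,\dots,a_k$, with $k\ge1$, let $B(a_1,\dots,a_k)$ be the set of $\vec z\in\N^k$ such that
\[
a_d\in J_{\vec y}(X)\quad\text{for all $1\le d\le k$ and all subsequences $\vec y$ of $\vec z$ of length $d$.}
\]
This is a uniformly $X$-computable suborder of $\omega^k$. We quantify over all subsequences so that a false condition at level $d$ limits the order type regardless of the size of $k$.

\begin{lemma}[$\ACA$]\label{lem:block}
Let $B=B(a_1,\dots,a_k)$ and suppose that $X^{(0)},\dots,X^{(k)}$ exists.
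\begin{enumerate}
\item If $a_d\in X^{(d)}$ for all $d$, then $\omega^k\emb B$, by an embedding that is uniformly arithmetical in $X^{(k)}$.
\item If $a_d\notin X^{(d)}$, then $\omega^d\nemb B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a sequence $\vec y$ of length $j\le d$ \emph{$d$-correct} if
\[
a_d\in J_{\vec y}(X^{(d-j)})\iff a_d\in X^{(d)}.
\]
The empty sequence is $d$-correct. The left side depends on a finite part of $X^{(d-j)}$. If $j<d$, then $J_y(X^{(d-j-1)})$ agrees with that part for all large $y$. So a $d$-correct sequence of length less than $d$ stays $d$-correct when any large enough number is appended.

(1) Call $\tau\in\N^{\le k}$ good if, for each $d$, all its subsequences of length at most $d$ are $d$-correct. The empty sequence is good. A good sequence of length less than $k$ has cofinitely many good immediate extensions, and a good sequence of length $k$ lies in $B$. Send $(n_1,\dots,n_k)$ to the sequence obtained by taking the $n_j$-th good extension at step $j$.

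(2) Suppose $f\colon\N^d\to B$ is an embedding. For $\sigma\in\N^{\le d}$ let $Q_\sigma$ be the interval of points of $\N^d$ extending $\sigma$. We show by induction on $j\le d$ that there are $\sigma\in\N^j$ and $\tau\in\N^{\le k}$ such that
\begin{itemize}
\item $f$ maps a tail of $Q_\sigma$ to extensions of $\tau$, and
\item $\tau$ has a $d$-correct subsequence of length $j$.
\end{itemize}
For $j=0$ take empty sequences. Given $\sigma$ and $\tau$ for some $j<d$, lengthen $\tau$ as far as the first property permits. Tails of $Q_\sigma$ are infinite, so $|\tau|<k$. For $x$ in the tail in question, let $g(x)$ be the coordinate of $f(x)$ that follows $\tau$. Then $g$ is weakly increasing, and it is unbounded by the maximality of $\tau$. Choose $z$ so large that $Q_{\sigma z}$ lies in the tail and every value of $g$ on $Q_{\sigma z}$ extends our subsequence to a $d$-correct one. On $Q_{\sigma z}$ the function $g$ is bounded by its values on $Q_{\sigma(z+1)}$. So it has a constant value $y$ on a tail of $Q_{\sigma z}$, and $\sigma z$, $\tau y$ are as required.

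For $j=d$ we obtain a point of $B$ with a $d$-correct subsequence $\vec y$ of length $d$. Then $a_d\notin J_{\vec y}(X)$, contrary to the definition of $B$.
\end{proof}

Say that an index $e$ \emph{announces} the pair $(u,m)$ if $\Phi_e^{X^{(d)}}(d)$ halts for every $d$, with the answer ``wait'' for $d<u$ and the answer $(u,m)$ for $d\ge u$.

\begin{lemma}[$\ACAp$]\label{lem:code}
Uniformly in $e$ there is an $X$-computable well-order $A$ such that, if $e$ announces $(u,m)$, then
\[
\omega^{u+1}\cdot m\emb A,\qquad \omega^{u+1}\cdot(m+2)\nemb A,\qquad A\emb\Z^{u+3}.
\]
If a number $K\ge u$ is also given, then $A$ can be taken, uniformly, to be a subset of $\Z^{K+2}$.
\end{lemma}
\begin{proof}
For each pair $k,l$ we find, primitive recursively in $e,k,l$, numbers $a_1,\dots,a_{k+1}$ such that whenever $e$ announces $(u,m)$,
\begin{align*}
a_{d+1}\in X^{(d+1)}&\iff d<u\qquad\text{for }d<k,\\
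a_{k+1}\in X^{(k+1)}&\iff k=u\text{ and }l<m.
\end{align*}
Indeed, the condition for $a_{d+1}$ is decided by $\Phi_e^{X^{(d)}}(d)$. Let $B_{k,l}=B(a_1,\dots,a_{k+1})$, and let $A$ be the $\omega$-sum of these blocks in order of the codes $\langle k,l\rangle$. It is well-ordered. If $K$ is given, use only the blocks with $k\le K$ and pad their points with zeros.

The $m$ blocks with $k=u$ and $l<m$ are suborders of $\omega^{u+1}$ that contain $\omega^{u+1}$, by Lemma~\ref{lem:block}(1). Every other block has a false condition at level $\min(k,u)+1$, so it omits $\omega^{u+1}$ by Lemma~\ref{lem:block}(2). Hence $\omega^{u+1}\cdot m\emb A$. An embedding of $\omega^{u+1}\cdot(m+2)$ would map the first $m+1$ copies into finitely many blocks, contradicting (T3).

By Lemma~\ref{lem:word}, each block is bi-embeddable with some $M(w)$. The block is well-ordered and omits $\omega^{u+2}$. So the letters of $w$ have only plus signs and height at most $u+1$, and the block embeds into $\Z^{u+2}$. By Lemma~\ref{lem:rank} each block lies within one $\sim_{u+2}$-class of $A$. Therefore $\sim_{u+3}$ has at most one class, and $A\emb\Z^{u+3}$.
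\end{proof}

\subsection{The reversals}
For $\FRA$ the next lemma is part of \eqref{eq:MM}. We need it for the weakest of our three principles. As in~\cite{Sho93}, jumps are recovered from embeddings between well-orders.

\begin{lemma}[$\RCA$]\label{lem:aca}
$\FRAp$ implies $\ACAp$.
\end{lemma}
\begin{proof}
For a set $Y$ let $\mu_Y(m)$ be $m$ plus the least $y$ such that $J_y(Y)$ and $Y'$ agree below $m$. This definable function is strictly increasing, and $Y'$ is computable from $Y$ together with any function that majorizes it. A \emph{system for $Y$} of dimension $e\ge1$ is a sequence of orders $E_j=\sum_{s\in\N}C_{j,s}$, where $\vec 0\in C_{j,s}\subseteq\N^e$ and
\[
\omega^e\emb C_{j,s}\iff s=\mu_Y(m)\text{ for some }m\ge j.
\]
We call these columns $C_{j,s}$ \emph{full}. In the systems below the embeddings into full columns are given uniformly.

\emph{Claim.} If $i<j$ and $g$ embeds $E_i$, less a finite initial segment, into $E_j$, then $Y'\le_T Y\oplus g$.

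For $s>\mu_Y(i)$ let $\gamma(s)$ be one more than the index of the column containing $g(s,\vec 0)$. Suppose $m\ge i$ and $s>\mu_Y(m)$. Then $E_i$ has at least $m-i+1$ full columns before $s$. By (T3), $E_j$ has at least as many before $\gamma(s)$. Hence
\[
\gamma(s)>\mu_Y(j+m-i)\ge\mu_Y(m+1).
\]
Fix $s_*>\mu_Y(i)$. By induction the iterates satisfy $\gamma^m(s_*)>\mu_Y(i+m)$ for all $m$, which proves the claim.

This argument works in $\ACA$, and for $e=1$ it works in $\RCA$. Indeed, bounded $\Sigma^0_1$ comprehension provides the finite initial segments of $\mu_Y$. It also provides the last column met by each of finitely many bounded copies of $\omega$, as needed for (T3). The statement of the final induction is $\Pi^0_1$.

We first obtain $X'$. Define $\mu^y$ like $\mu_X$, with $J_y(X)$ in place of $X'$. The columns
\[
C_{j,s}=\{0\}\cup\{y: s=\mu^y(m)\text{ for some }m\text{ with }j\le m\le s\}
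\]
give a system for $X$ of dimension $1$, consisting of subsets of $\Z^2$. By $\FRAp$ and the claim, $X'$ exists. As $X$ was arbitrary, $\ACA$ holds.

Now fix $K$. For $d<K$ let $E^d_j$ have the columns $\{\vec 0\}\cup B(a_1,\dots,a_{d+2})$. Here $a_1,\dots,a_{d+1}$ index a program that always halts. For column $s$, the number $a_{d+2}$ indexes a program which, given the oracle $X^{(d+1)}$, halts exactly when $s=\mu_{X^{(d)}}(m)$ for some $m\ge j$. These indices are primitive recursive in $d,j,s$, so the definition does not presuppose that any jumps exist. If the first $d$ jumps of $X$ exist, then so do the next two, and by Lemma~\ref{lem:block} the sequence $(E^d_j)_j$ is a system for $X^{(d)}$. Put
\[
L_j=\sum_{d<K}(E^d_j+\omega^*)\subseteq\Z^{K+3},
\]
and take an embedding $f\colon L_i\to L_j$ with $i<j$.

By (T2), each of the $K$ displayed copies of $\omega^*$ in $L_i$ has a tail that is mapped into one summand. That summand must be a copy of $\omega^*$, and the image is coinitial in it. So distinct copies have distinct targets, and the $d$-th goes to the $d$-th. It follows that $f$ maps $E^d_i$, less a finite initial segment, into $E^d_j$. By the claim, arithmetical induction on $d\le K$ shows that some index computes from $X\oplus f$ a sequence satisfying the definition of $X^{(0)},\dots,X^{(d)}$.
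\end{proof}

We come to the main construction. The order $L_n$ will contain $M(\kappa(\beta))$ for every term $\beta\le\alpha_0$ with a small code, so this part does not depend on the rest of the descending sequence $(\alpha_i)$. The well-orders placed in between single out the current term $\alpha_i$ and count down to the arrival of the next one.

\begin{lemma}[$\ACAp$]\label{lem:reverse}
$\FRA$ implies $\WOj(\zeta_0)$, and $\FRAp$ implies $\WOb(\zeta_0)$.
\end{lemma}
\begin{proof}
Let $\alpha_0>\alpha_1>\cdots$ be computed from $X^{(\omega)}$. In the bounded case we may assume that $X$ computes the bound $h$. Let $s_i$ be the least $s\ge i$ such that the computations of $\alpha_0,\dots,\alpha_i$ halt within $s$ steps, consult only columns $\le s$, and have outputs with codes $\le s$. Then $s_0$ exists, and if $s_i$ exists then so does $s_{i+1}\ge s_i$. We will not need that $s_i$ exists for every $i$. Let $r=\pl(\kappa(\alpha_0))$ and
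\[
v_i=\begin{cases}
r+i+s_{i+1}&\text{in the general case},\\
r+i+\max_{j\le i+1}h(j)&\text{in the bounded case}.
\end{cases}
\]
In both cases the $v_i$ are strictly increasing, and $X^{(d)}$ uniformly computes the finite list of all $(i,\alpha_i,s_{i+1},v_i)$ with $v_i\le d$.

For $n\ge s_0$ let $i(n)\le n$ be the largest $i$ with $s_i\le n$. It exists because $X^{(n)}$ decides this condition. Given $\beta\le\alpha_0$, let $j\le i(n)$ be least such that $\alpha_j\le\beta$ or $s_{j+1}>n$. Put
\[
(u_{n,\beta},m_{n,\beta})=\begin{cases}
\big(v_j+1,\;2\max(s_{j+1}-n,0)\big)&\text{if }\beta=\alpha_j,\\
(v_j,\,0)&\text{otherwise.}
\end{cases}
\]
This pair is announced by an index that is primitive recursive in $n$ and $\beta$. With oracle $X^{(d)}$, the program looks for $j$ in the list above. It outputs the pair if $j$ is found and $u_{n,\beta}\le d$, and it answers ``wait'' otherwise. Let $A_{n,\beta}$ be the well-order given by Lemma~\ref{lem:code}, and set
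\[
L_n=\sum_{\beta}\big(M(\kappa(\beta))+A_{n,\beta}\big),
\]
where $\beta$ runs in increasing order through the terms $\le\alpha_0$ with code at most $n$.

\emph{Verification.} The sequence $(L_n)_{n\ge s_0}$ is $X$-computable, so it exists. For fixed $n$ all the $u_{n,\beta}$ are at most $v_{i(n)}+1$. Hence the summands of $L_n$ have a common bound on their ranks, and $L_n$ has finite rank by Lemma~\ref{lem:rank}. In the bounded case we supply the bound $K=v_n+1$ to Lemma~\ref{lem:code}. This presents $L_n$ as a subset of $\Z^{h'(n)}$ for an $X$-computable function $h'$.

It remains to show that the sequence is bad. Suppose $n<n'$ and $L_n\emb L_{n'}$. Put $i=i(n)$, $u=v_i+1$ and $m=2(s_{i+1}-n)\ge2$. The code of $\alpha_i$ is at most $s_i\le n$, so $\alpha_i$ indexes summands of both orders. For $\beta=\alpha_i$ the number $j$ equals $i$ at both $n$ and $n'$. Therefore
\begin{equation}\label{eq:count}
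u_{n,\alpha_i}=u_{n',\alpha_i}=u,\qquad m_{n,\alpha_i}=m,\qquad m_{n',\alpha_i}\le m-2.
\end{equation}
In particular,
\[
M(\kappa(\alpha_i))+\omega^{u+1}\cdot m\emb L_{n'}.
\]
By (T2), a tail of $M(\kappa(\alpha_i))$ is mapped into one summand. This tail contains $M(\kappa(\alpha_i))$, which is not well-ordered. So the summand is some $M(\kappa(\beta))$, and $\beta\ge\alpha_i$ by Lemmas~\ref{lem:M} and~\ref{lem:kappa}. Thus $\omega^{u+1}\cdot m$ is mapped into the summands with indices $\beta\ge\alpha_i$.

Among these, only $A_{n',\alpha_i}$ can contain $\omega^{u+1}$. The orders $M(\kappa(\beta))$ omit it because $\pl(\kappa(\beta))\le r<u+1$. For $\beta>\alpha_i$, the number $j$ attached to $(n',\beta)$ is at most $i$, and it is less than $i$ if $\beta=\alpha_j$. So $u_{n',\beta}\le v_i=u-1$. Hence $A_{n',\beta}$ omits a finite multiple of $\omega^u$, and so it omits $\omega^{u+1}$.

Applying (T1) and (T2) to each of the $m$ copies gives $\omega^{u+1}\cdot m\emb A_{n',\alpha_i}$. By \eqref{eq:count} this contradicts Lemma~\ref{lem:code}.
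\end{proof}

\equivalence*
\begin{proof}
Clearly $\FRA$ implies $\FRAb$, which implies $\FRAp$. All three imply $\ACAp$ by Lemma~\ref{lem:aca}. Now apply Lemmas~\ref{lem:forward} and~\ref{lem:reverse}.
\end{proof}

\section{Lower bounds for the proof-theoretic ordinals}\label{sec:lower}

For a linear order $D$ let $\varepsilon_D$ be the usual order of Cantor normal form terms built from $0$ and constants $\varepsilon_d$, $d\in D$ (see~\cite{MM11}). If $D$ has order type $\delta$, then $\varepsilon_D$ has order type $\varepsilon_\delta$. The order $\varepsilon_D$ is an initial segment of $\varepsilon_{D+B}$. We regard $\varepsilon_d$ as a normal form whose only exponent is $\varepsilon_d$ itself.

Marcone and Montalb\'an~\cite{MM11} showed that the $\omega$-jump of a descending sequence in $\varepsilon_B$ computes a descending sequence in $B$. The next lemma adapts their argument to $\ACAp$.

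\begin{lemma}[$\ACAp$]\label{lem:eps}
Let $D$ and $B$ be linear orders, with $B$ primitive recursive. If $\WO(\varepsilon_D)$ and $\WOb(\omega\cdot B)$ hold, then so does $\WO(\varepsilon_{D+B})$.
\end{lemma}
\begin{proof}
Let $f$ be a descending sequence in $\varepsilon_{D+B}$. View each $f(i)$ as the weakly decreasing list of its exponents. Consider the longest initial part of this list with which all later terms begin. It is a proper part, since $f(i+1)<f(i)$. Let $e(i)$ be the exponent that follows it.

Some later term $f(i')$ does not have $e(i)$ in that position. It does have an exponent there, since the corresponding initial part for $i'$ is at least as long and is proper. That exponent is less than $e(i)$ and at least $e(i')$. So for each $i$ there is $i'$ with $e(i')<e(i)$. By searching through the values of $e$ we obtain a descending sequence $f^\flat$ such that $f^\flat(0)$ is less than the leading exponent of $f(0)$.

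The operator $f\mapsto f^\flat$ is arithmetical. Hence each iterate $f_n$ exists, and $n\mapsto f_n(0)$ is a bounded $\omega$-jump sequence. By $\WO(\varepsilon_D)$, no $f_n(0)$ lies in $\varepsilon_D$.

Write $\omega_0(\beta)=\beta$ and $\omega_{k+1}(\beta)=\omega^{\omega_k(\beta)}$. For $\alpha\notin\varepsilon_D$ let $b\in B$ be largest such that $\varepsilon_b$ occurs in $\alpha$, and let $k$ be least with $\alpha<\omega_k(\varepsilon_b+1)$. Put $\lambda(\alpha)=(b,k)$. These pairs, ordered lexicographically, form $\omega\cdot B$.

Suppose $\beta\notin\varepsilon_D$ is less than the leading exponent of $\alpha$. If $k=0$, then $\alpha=\varepsilon_b$ and $\beta<\varepsilon_b$. If $k>0$, then $\beta<\omega_{k-1}(\varepsilon_b+1)$. In both cases $\lambda(\beta)<\lambda(\alpha)$. So $n\mapsto\lambda(f_n(0))$ contradicts $\WOb(\omega\cdot B)$.
\end{proof}

\begin{lemma}\label{lem:lower}
The theory $\RCA+\FRAb$ proves that $\WO(\varepsilon_D)$ implies $\WO(\varepsilon_{D+\zeta_0})$ for every linear order $D$. For each standard $n\ge1$ it proves $\WO(\varepsilon_{\zeta_0\cdot n})$, while $\RCA+\FRA$ proves $\WO(\varepsilon_{\zeta_0^n})$.
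\end{lemma}
\begin{proof}
The map $(\beta,k)\mapsto\omega\cdot\beta+k$ embeds $\omega\cdot\zeta_0$ into $\zeta_0$. So the first assertion follows from Theorem~\ref{thm:equiv} and Lemma~\ref{lem:eps}. Since $\WO(\zeta_0)$ implies $\WO(\varepsilon_0)$, we can apply it $n$ times starting from $D=\emptyset$.

The theory $\RCA$ proves that the product of two well-orders is a well-order~\cite{Hir05}. Applying this inside the models given by Lemma~\ref{lem:ind}, we see that $\FRA$ implies $\WOj(\omega\cdot\zeta_0^n)$. Now use Lemma~\ref{lem:eps} with $D=\emptyset$.
\end{proof}

\section{Upper Bounds via Satisfaction Classes}\label{sec:upper}

We will build models in which a given long well-order is ill-founded. Their sets are those definable by means of a satisfaction class. The connection between induction for satisfaction classes and $\varepsilon$-numbers is due to Kotlarski and Ratajczyk~\cite{KR90}; see also~\cite{BP22}. The exponent in Theorem~\ref{thm:ord} corresponds to the fact that $\RCA+\WO(\zeta_0)$ has ordinal $\zeta_0^\omega$~\cite{CMR19}. Our proofs do not rely on these results.

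\subsection{A tree of partial truth assignments}
Fix a primitive recursive well-order $\prec$ and an arithmetical formula $\theta(U)$ such that $\forall U\,\theta(U)$ is true. We use the language of first-order arithmetic with the predicate $U$ and finitely many primitive recursive relations, including $\prec$. Formulas are in negation normal form. Let $\TI(\prec,U)$ be the sentence expressing transfinite induction along $\prec$ for $U$.

Reserve a variable $v$ not occurring in $\theta$. A \emph{set formula} is a formula $\psi$ with no free variable other than $v$. The result of replacing each $U(t)$ in $\theta$ by $\exists v\,(v=t\wedge\psi)$ is written $\theta(\psi)$.

Derivations are in the Tait calculus for $\omega$-logic, with cuts on arbitrary sentences. We use the following classical facts, for which see~\cite{Poh09}.
\begin{itemize}
\item[(F1)] A derivation of height at most $\beta$ can be turned into a cut-free one of height at most $\varepsilon_\beta$.
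\item[(F2)] If $\TI(\prec,U)$ has a cut-free derivation of height at most $\beta$, then the order type of $\prec$ is at most $2^\beta$.
\item[(F3)] A sentence true for all $U$ has a derivation whose height is a recursive ordinal. For a well-order of type $\delta$, transfinite induction has a derivation of height at most $\omega\cdot(\delta+1)$.
\item[(F4)] $\ACA$ does not prove the well-foundedness of any primitive recursive well-order of type at least $\varepsilon_0$.
\end{itemize}
If $\theta(U)$ has a derivation of height at most $\delta$, then every $\theta(\psi)$ has one of height at most $\omega+\delta$. To see this, substitute throughout and replace the axioms for $U$ by derivations of finite height.

Enumerate the sentences primitive recursively as $\chi_0,\chi_1,\dots$. For a finite sequence $\sigma$ of numbers we define a finite set of sentences $\mathrm{Th}(\sigma)$. For each $i<|\sigma|$ it contains $\neg\chi_i$ if $\sigma(i)=0$ and $\chi_i$ if $\sigma(i)>0$. If $\chi_i$ is $\exists x\,\xi(x)$ and $\sigma(i)=n+1$, it also contains $\xi(\underline n)$. Let $W$ be the primitive recursive tree of all $\sigma$ such that $\mathrm{Th}(\sigma)$ includes none of the following sets:
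\begin{enumerate}
\item $\{\xi\}$ for a false literal $\xi$ without $U$, and $\{U(s),\neg U(t)\}$ for closed terms of equal value;
\item $\{\xi,\neg\xi\}$, $\{\xi_0\wedge\xi_1,\neg\xi_i\}$, $\{\xi_0\vee\xi_1,\neg\xi_0,\neg\xi_1\}$, and $\{\forall x\,\xi(x),\neg\xi(\underline n)\}$;
\item $\{\TI(\prec,U)\}$, and $\{\neg\theta(\psi)\}$ for a set formula $\psi$.
\end{enumerate}

Let $N\models\mathsf{PA}$. A \emph{path over $N$} is a function $f\colon N\to N$ all of whose restrictions $f{\upharpoonright}b$, $b\in N$, are coded in $N$ and belong to $W$ there. Call a sentence $\chi_i$ of $N$ \emph{$f$-true} if $f(i)>0$. For a set formula $\psi$ of $N$ let $X_\psi$ be the set of $n\in N$ such that $\psi(\underline n)$ is $f$-true. Let $\mathcal S_f$ be the family of all these sets.

\begin{lemma}\label{lem:model}
If $f$ is a path over $N$, then
\[
(N,\mathcal S_f)\models\ACAp+\forall U\,\theta(U)+\neg\WO(\prec).
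\]
Every $\omega$-jump sequence of this model has the form $\Phi_e^f$ with $e\in N$. Every bounded one has the form
\begin{equation}\label{eq:two}
n\mapsto f\big(q(n,f(p(n)))\big)-1
\end{equation}
for total functions $p,q$ definable in $N$ with parameters.
\end{lemma}
\begin{proof}
Since the sets $\{\xi,\neg\xi\}$ are excluded, exactly one of $\xi$ and $\neg\xi$ is $f$-true, and every member of any $\mathrm{Th}(f{\upharpoonright}b)$ is $f$-true. The other exclusions in (1) and (2), together with the witnesses supplied by $f$, give Tarski's clauses for all sentences of $N$.

Consider a standard arithmetical formula with set parameters $X_\psi$. By external induction, it holds of given numbers if and only if the sentence obtained by substituting their numerals and the formulas $\psi$ is $f$-true. This gives arithmetical comprehension and, by (3), both $\forall U\,\theta(U)$ and $\neg\WO(\prec)$. Each bounded initial segment of $X_\psi$ can be read off from some $f{\upharpoonright}b$. So it is coded in $N$, and set induction holds.

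Fix $X=X_\psi$. By recursion in $N$ define set formulas $\eta_k$ as follows. The formula $\eta_0$ defines the set with $X$ as column $0$. The formula $\eta_{k+1}$ results from substituting $\eta_k$ into a fixed standard definition of the operation ``keep columns $0,\dots,k$ and add the jump of column $k$ as column $k+1$''. For fixed $j,a,K$ the truth values of $\eta_k(\underline{\langle j,a\rangle})$, $j\le k\le K$, form a coded sequence whose consecutive entries agree. Hence they are all equal, and $X_{\eta_K}$ is the sequence $X^{(0)},\dots,X^{(K)}$. This proves $\ACAp$. Moreover, $a\in X^{(k)}$ if and only if $\eta_k(\underline{\langle k,a\rangle})$ is $f$-true. So queries to $X^{(\omega)}$ can be replaced by queries to $f$.

Finally let $\Phi_e^{X^{(\omega)}}$ be bounded by $h\in\mathcal S_f$. Let $p(n)$ be the index of the sentence $\exists y\,(h(\underline n)=y)$, written with a set formula for $h$. Then $f(p(n))=h(n)+1$. Let $q(n,k+1)$ be the index of the sentence ``there is $y$ such that program $e$ with oracle $X_{\eta_k}$ outputs $y$ on input $n$'', and let $q(n,0)=0$. This gives \eqref{eq:two}.
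\end{proof}

Taking $N$ standard in Lemma~\ref{lem:model} shows that $W$ is well-founded, because $\prec$ is. We write $\rk(\sigma)$ for the rank of a node. The rank of a tree is that of its root.

\begin{lemma}\label{lem:rankW}
Suppose that $\theta(U)$ has a derivation of height at most $\delta$, that $\gamma$ is a limit ordinal, and that the order type of $\prec$ exceeds $\varepsilon_{\omega+\delta+\gamma}$. Then $W$ has rank at least $\gamma$.
\end{lemma}
\begin{proof}
Let $\Gamma_\sigma$ be the sequent consisting of $\TI(\prec,U)$ and the negations of the members of $\mathrm{Th}(\sigma)$. If $\sigma\notin W$, then $\Gamma_\sigma$ has a derivation of height at most $\omega+\delta$, by inspection of (1)--(3).

In general $\Gamma_\sigma$ follows from the sequents $\Gamma_{\sigma n}$ by at most two inferences. Let $\chi=\chi_{|\sigma|}$, so that $\Gamma_{\sigma0}=\Gamma_\sigma,\chi$. If $\chi$ is not existential, then $\Gamma_{\sigma1}=\Gamma_\sigma,\neg\chi$. If $\chi$ is $\exists x\,\xi(x)$, then $\Gamma_{\sigma(n+1)}=\Gamma_\sigma,\neg\chi,\neg\xi(\underline n)$, and the $\omega$-rule gives $\Gamma_\sigma,\neg\chi$. In both cases a cut gives $\Gamma_\sigma$.

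By induction on rank, for $\sigma\in W$ the sequent $\Gamma_\sigma$ has a derivation of height at most $\omega+\delta+2\cdot(\rk(\sigma)+1)$. If $W$ had rank less than $\gamma$, then $\TI(\prec,U)$ would have a derivation of height at most $\omega+\delta+\gamma$. This contradicts (F1) and (F2).
\end{proof}

\subsection{Choosing a path}

\begin{lemma}\label{lem:path}
In each of the following cases there are $N\models\mathsf{PA}$ and a path $f$ over $N$ such that $(N,\mathcal S_f)$ satisfies the stated principle:
\begin{enumerate}
\item $\WOj(\zeta_0)$, if $W$ has rank at least $\zeta_0^\omega$;
\item $\WOb(\zeta_0)$, if $W$ has rank at least $\zeta_0\cdot\omega$;
\item the full induction scheme, if $W$ has rank at least $\varepsilon_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), let $\mathfrak M$ be a countable structure that is elementarily equivalent to the hereditarily countable sets and whose natural numbers $N$ are nonstandard. Trees, ranks and ordinal arithmetic are taken in $\mathfrak M$, and terms are identified with the ordinals they denote there. We use the following property of well-founded trees:
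\begin{itemize}
\item[($*$)] a node of rank at least $\beta+\omega$ has arbitrarily long extensions of rank at least $\beta$.
\end{itemize}

(1) A \emph{condition} is a set $V\in\mathfrak M$ of nodes of $W$ that forms a tree above some node, its root, and has rank at least $\zeta_0^c$ for some nonstandard $c\in N$. By elementarity $W$ itself is a condition. By ($*$), every condition contains conditions with arbitrarily long roots.

Given $e\in N$ and a node $\tau$, run the computations $\Phi_e^\tau(n)$, $n<|\tau|$, for $|\tau|$ steps each. Take the longest initial segment of inputs on which they halt with strictly descending values in $\zeta_0$. Let $\ell(\tau)$ be the last of these values, or $\zeta_0$ if there is none. Then $\ell$ weakly decreases along extensions.

We claim that every condition $V$ contains a condition on which $\ell$ is constant. Let $V$ have rank at least $\zeta_0^c$, put $\beta=\zeta_0^{c-2}$, and let
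\[
V_\tau=\{\sigma\in V:\sigma\supseteq\tau,\ \ell(\sigma)=\ell(\tau)\}.
\]
If every $V_\tau$ had rank less than $\beta$, then
\[
\tau\mapsto\beta\cdot\ell(\tau)+\rk(V_\tau)
\]
would strictly decrease along proper extensions in $V$. Its values are less than $\beta\cdot(\zeta_0+1)<\zeta_0^c$, which is impossible. So some $V_\tau$ is a condition, and the claim holds.

Since $N$ is countable, we can choose externally a decreasing sequence of conditions that meets the claim for every $e\in N$ and whose roots have lengths cofinal in $N$. The union $f$ of the roots is a path over $N$. If $\Phi_e^f$ were total and descending, then every initial segment of $f$ would have a longer one with a smaller value of $\ell$. This is excluded by the construction. By Lemma~\ref{lem:model}, $\WOj(\zeta_0)$ holds.

(2) Now a condition is a node of $W$ of rank at least $\zeta_0\cdot c$ for a nonstandard $c$. Again there are arbitrarily long extensions. Given total functions $p,q$ definable in $N$, say that a node \emph{determines} $\alpha_n$ if it is long enough to evaluate \eqref{eq:two} at $n$, with $\alpha_n$ the result. By two uses of ($*$), a node of rank at least $\eta+\omega\cdot2$ has an extension of rank at least $\eta$ that determines $\alpha_n$.

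Take a condition of rank at least $\zeta_0\cdot c$. Put $\beta=\zeta_0\cdot(c-2)$ and $\alpha_{-1}=\zeta_0$, and carry out the following recursion inside $\mathfrak M$. At step $n$ we have a node of rank at least $\beta+\omega\cdot2\cdot(\alpha_{n-1}+1)$, as is the case for $n=0$. Pass to the first extension of rank at least $\beta+\omega\cdot2\cdot\alpha_{n-1}$ that determines $\alpha_n$. If $\alpha_n$ is a term less than $\alpha_{n-1}$, go on to step $n+1$. Otherwise stop.

The recursion stops, because $\zeta_0$ is well-founded in $\mathfrak M$. The last node has rank at least $\beta$, so it is a condition. For no path through it is \eqref{eq:two} a descending sequence. There are countably many pairs $p,q$, and we finish as in (1).

(3) The Kleene--Brouwer ordering of $W$ is a primitive recursive well-order of type at least $\varepsilon_0$. By (F4), and since $\ACA$ proves that the Kleene--Brouwer ordering of a tree without a path is well-ordered, some model of $\ACA$ contains a path $f$ through $W$. Let $N$ be its first-order part. Then $(N,f)$ satisfies induction for all first-order formulas. A quantifier over $\mathcal S_f$ can be expressed in $(N,f)$ as a quantifier over set formulas, so $(N,\mathcal S_f)$ satisfies full induction.
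\end{proof}

\ordinals*
\begin{proof}
The lower bounds follow from Lemma~\ref{lem:lower} and the continuity of the $\varepsilon$-function. For the upper bounds let $\theta$ be $0=0$.

If $\prec$ has order type at least $\varepsilon_{\zeta_0^\omega}$, then by Lemma~\ref{lem:rankW} the rank of $W$ is at least $\zeta_0^n$ for every $n\ge1$. Lemmas~\ref{lem:model} and~\ref{lem:path}(1) give a model of $\ACAp+\WOj(\zeta_0)+\neg\WO(\prec)$. By Theorem~\ref{thm:equiv} it satisfies $\FRA$.

If $\prec$ has order type at least $\varepsilon_{\zeta_0\cdot\omega}$, then the rank of $W$ is at least $\zeta_0\cdot n$ for every $n\ge1$. In the same way, Lemma~\ref{lem:path}(2) gives a model of $\RCA+\FRAb+\neg\WO(\prec)$.
\end{proof}

\separation*
\begin{proof}
An $\omega$-model of $\ACA$ contains the true finite jumps of its members, and $\zeta_0$ is well-founded. So the model satisfies $\ACAp+\WOj(\zeta_0)$, and the second assertion follows from Theorem~\ref{thm:equiv}.

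For the first, by compactness and Theorem~\ref{thm:equiv} it suffices to find, for each true $\Pi^1_1$ sentence $\forall U\,\theta_0(U)$, a model of $\mathsf{ACA}+\forall U\,\theta_0(U)+\neg\FRAb$. By (F3) there is a recursive ordinal $\delta=\varepsilon_\delta$ that exceeds the height of some derivation of $\theta_0(U)$. Let $D$ be a primitive recursive well-order of type $\delta$. Then $\varepsilon_D$ also has type $\delta$. Put
\[
\theta(U)\;=\;\theta_0(U)\wedge\text{``$D$ is a linear order''}\wedge\TI(\varepsilon_D,U).
\]
By (F3) this sentence has a derivation of height at most $\delta+\omega\cdot2$.

Let $\prec$ be the order $\varepsilon_{D+\zeta_0}$. Its type is $\varepsilon_{\delta+\zeta_0}$, which exceeds $\varepsilon_{\omega+\delta+\omega\cdot2+\varepsilon_0}=\varepsilon_{\delta+\varepsilon_0}$. By Lemma~\ref{lem:rankW} the rank of $W$ is at least $\varepsilon_0$. Lemmas~\ref{lem:model} and~\ref{lem:path}(3) now give a model of
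\[
\mathsf{ACA}+\forall U\,\theta_0(U)+\WO(\varepsilon_D)+\neg\WO(\varepsilon_{D+\zeta_0})
\]
in which $D$ is a linear order. By Lemma~\ref{lem:lower}, $\FRAb$ fails in this model.
\end{proof}

\section{Discussion and Open Questions}

The finite signed trees and the linear orders of finite rank have the same maximal order type. For the trees, being well-quasi-ordered is equivalent to $\WO(\zeta_0)$. For the orders, Theorem~\ref{thm:sep} shows that over $\mathsf{ACA}$ it does not follow from the well-foundedness of any computable well-order. The difference comes from the information that the presentation of an infinite order can carry.

It is natural to ask for analogues at infinite ranks. Chopra~\cite{Cho26} has shown that the well-quasi-ordering of signed trees of rank below $\omega^2$ already implies that the small Veblen ordinal is well-founded. Is Fra\"iss\'e's conjecture for ranks below $\omega^2$ equivalent to the existence of all jumps $X^{(\omega\cdot k)}$ together with the well-foundedness of the maximal order type relative to the classes $X^{(\omega^2)}$? Our coding uses the finite dimension of the blocks and does not apply as it stands.

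Finally, by Lemma~\ref{lem:lower}, $\FRAb$ implies that $\WO(\varepsilon_D)\to\WO(\varepsilon_{D+\zeta_0})$ holds for all linear orders $D$. We expect the converse to hold over $\ACAp$, but we have not proved it. It would characterize the bounded version by a well-ordering principle that does not mention $\omega$-jumps.

\end{document}
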